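# Exact thresholds for nonlocal control of pulse propagation in excitable media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether nonlocal feedback can remove all traveling waves from an excitable medium. The model is the FitzHugh–Nagumo system with diffusion and with activator self-coupling of strength $\kappa\ge0$ through an exponential kernel of range $\sigma$. For slow recovery we prove that the answer is governed by two explicit strengths, $\kappa_M$ and $\kappa_P$. If $\kappa<\kappa_M$ or $\kappa>\kappa_P$, waves exist for every range, with a bound on the recovery rate that is independent of $\sigma$. If $\kappa_M<\kappa<\kappa_P$ and the range is long, there is no wave of any speed. This window opens when the excitability parameter $\beta$ exceeds $\beta_c\approx1.503$. We also give an explicit condition under which a given pulse is extinguished, and show that this can happen while the controlled medium still carries a pulse.

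## 1 Introduction

Traveling pulses carry signals in excitable tissue. Some of them, such as spreading depolarizations in the cortex, are pathological, and one would like to stop them. Dahlem, Schneider and Schöll [2,3] showed that coupling over a fixed distance can do so, and explained this by an effective shift of the parameters of the medium. Bachmair and Schöll [1] extended the study to distributed kernels. They mapped acceleration, deceleration and suppression numerically, and derived the stability boundary of the homogeneous steady state.

In these simulations a pulse counts as suppressed if it dies after the control is switched on. This is a statement about one initial condition. It leaves open whether the controlled medium can still carry a wave.

Rigorous constructions of pulses are available for local diffusion [4], for lattices [5,6], and for purely nonlocal coupling. The last case is due to Faye and Scheel [7], who assume a nondegenerate front and back with equal nonzero speed. Their kernel is fixed while the recovery rate $\varepsilon$ tends to zero, so its range is negligible compared with the pulse width, which is of order $1/\varepsilon$. The ranges studied in [1] are comparable to that width. On the side of propagation failure, the pinning of scalar nonlocal fronts was characterized by Bates, Fife, Ren and Wang [8] and computed for cubic kinetics by Anderson, Faye, Scheel and Stauffer [9]. Comparison arguments give blocking of pulses on lattices [10] and in heterogeneous media [11]. The medium of [1] is homogeneous and has local diffusion, so its scalar front is never pinned.

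In this paper we treat the case worked out analytically in [1], activator self-coupling with the exponential kernel. We find the exact window of coupling strengths in which long-range control abolishes propagation, and we construct waves outside this window uniformly in the range. To our knowledge both results are new. The main new tool is an energy built from the running maximum of the activator, which replaces the missing comparison principle. We also use the finite-interval degree method of [12] and the sliding method of [13].

Section 2 introduces the model and states the results. Section 3 analyzes the leading edge of a wave, and section 4 derives the propagation boundaries. Section 5 constructs waves and pulses, and section 6 treats the suppression of a given pulse.

## 2 FitzHugh–Nagumo model with nonlocal coupling

### 2.1 Model and critical coupling strengths

On the real line consider

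$$
u_t=u-\frac{u^3}{3}-v+u_{xx}+\kappa(J_\sigma*u-u),\qquad v_t=\varepsilon(u+\beta),\qquad J_\sigma(x)=\frac{e^{-|x|/\sigma}}{2\sigma}.\tag{1}
$$

We fix $1<\beta<\sqrt3$, the range in which the uncontrolled medium carries pulses for small $\varepsilon$. We take $\kappa\ge0$, the sign for which suppression is seen in [1]. The rest state is then linearly stable.

In the deviations from rest, $w=u+\beta$ and $z=v+\beta-\beta^3/3$, the reaction term is $F(w)-z$. Write

$$
F(w)=(1-\beta^2)w+\beta w^2-\frac{w^3}{3},\qquad F_\kappa(w)=F(w)-\kappa w,\qquad G(w)=\int_0^wF .
$$

The positive zeros of $F$ are $w_m,w_+=\tfrac12\big(3\beta\mp\sqrt{12-3\beta^2}\big)$. They satisfy $\beta-1<w_m<\beta$ and $w_+\ge3$. Define

$$
A=\max G=G(w_+)=\frac{w_+^3(\beta-w_m)}{12},\qquad \kappa_M=1-\frac{\beta^2}{3},\qquad \kappa_P=1-\frac23\sqrt A .\tag{2}
$$

The strength $\kappa_M$ is the Maxwell point of $F_\kappa$, because

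$$
F_\kappa(\beta+u)=(1-\kappa)u-\frac{u^3}{3}+\beta(\kappa_M-\kappa).\tag{3}
$$

For $\kappa<1$ put $\rho=\sqrt{1-\kappa}$. The cubic $F_\kappa$ has its lower fold at $w_f=\beta-\rho$ and takes the same value again at $w_j=\beta+2\rho$. We will use

$$
D(m)=\int_{w_f}^m\big[F_\kappa(\zeta)-F_\kappa(w_f)\big]\,d\zeta,\qquad D(w_j)=\tfrac94(1-\kappa)^2 .\tag{4}
$$

Thus $D(w_j)>A$ exactly when $\kappa<\kappa_P$. After rescaling, $\kappa_P$ is the pinning boundary found in [9] for the scalar equation without diffusion.

Since $dA/d\beta=-(\beta^2-1)w_+$, the strength $\kappa_P$ increases from $0$ to $1$ with $\beta$, while $\kappa_M$ decreases from $2/3$ to $0$. They cross once, at the root $\beta_c\approx1.503$ of $4A=\beta^4$.

### 2.2 Results

A *wave* is a nonconstant bounded solution of (1) that depends only on $\tau=t+x/c$, with $c>0$, and tends to rest as $\tau\to-\infty$. A *pulse* is a wave that also tends to rest as $\tau\to+\infty$. Waves include multiple pulses and pulse trains invading the resting medium.

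For all $K,\eta>0$ there are $\varepsilon_0,C>0$ such that the following two theorems hold for all $0<\varepsilon<\varepsilon_0$, $0\le\kappa\le K$ and $\sigma>0$.

**Theorem 1 (propagation failure).**

(a) If $\kappa\le\kappa_P-\eta$, every wave has $c\le C$.

(b) If $\kappa\ge\kappa_M+\eta$, every wave has $c\ge\varepsilon\sigma/C$.

Hence there is no wave if $\kappa_M+\eta\le\kappa\le\kappa_P-\eta$ and $\sigma>C^2/\varepsilon$.

**Theorem 2 (propagation).**

(a) If $\kappa\ge\kappa_P+\eta$, there is a pulse with $1/C\le c/\max(1,\sigma)\le C$.

(b) If $\kappa\le\kappa_M-\eta$, there is a wave with $c\ge1/C$.

(c) If $\kappa\le\min(\kappa_M,\kappa_P)-\eta$ and $\sigma\ge C/\varepsilon$, there is a pulse. As $\varepsilon\to0$ and $\varepsilon\sigma\to\infty$, its speed tends to

$$
c_\kappa=\sqrt{3/8}\,\Big(\sqrt{12(1-\kappa)-3\beta^2}-\beta\Big).
$$

For $\beta<\beta_c$ we may take $\eta=(\kappa_M-\kappa_P)/2$. Then a wave exists for *every* $\kappa\in[0,K]$ and *every* $\sigma>0$. For $\beta>\beta_c$, long-range control removes all waves inside the window $(\kappa_M,\kappa_P)$, and pulses exist on both sides of it.

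The next statement needs no smallness of $\varepsilon$.

**Proposition 3 (suppression of given data).** Let $\varepsilon>0$ and $\kappa>\kappa_E:=1-\beta^2/4$. For initial data $(w_0,z_0)\in H^1\times L^2$ put $\mathcal E_0=\|w_0\|_2^2+\|z_0\|_2^2/\varepsilon$. If

$$
\sigma>\frac{\mathcal E_0}{4w_m^2\big(1-\sqrt{\kappa_E/\kappa}\big)^2},
$$

then $\|w(t)\|_2\to0$ as $t\to\infty$.

## 3 Analysis of the leading edge

### 3.1 Wave equation and energy identities

Put $\delta=c^{-2}$, $\ell=\sigma/c$ and $p=J_\ell*w$. Then $p=(q+r)/2$, where $q$ and $r$ are the forward and backward averages

$$
q,\ r=\frac1\ell\int_0^\infty e^{-t/\ell}\,w(\tau\pm t)\,dt .
$$

They satisfy $\ell q'=q-w$ and $\ell r'=w-r$. Hence $\ell p'=(q-r)/2$ and $\ell^2p''=p-w$.

Fix a level $\theta$ with $\beta-\sqrt{1-\kappa_P}<\theta<w_m$. This is possible because $(1-\kappa_P)^2=w_+^3(\beta-w_m)/27>(\beta-w_m)^4$. With $\mu=-F(\theta)/\theta>0$ we have $wF(w)\le-\mu w^2$ for $w\le\theta$.

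The existence proof uses a cutoff, so we include it from the start. Let $\tilde F=F$ for $w\le\theta$ and $\tilde F=\min(F,-\mu w)$ for $w\ge\theta$. Put $F^\chi=(1-\chi)F+\chi\tilde F\le F$, and consider

$$
w'=\delta w''+\kappa(p-w)+F^\chi(w)-z,\qquad z'=\varepsilon w .\tag{5}
$$

Waves solve (5) with $\chi\equiv0$. In the cutoff problem, $\chi=0$ for $\tau\le0$, and otherwise

$$
\chi(\tau)=\min\big\{1,(\sqrt\varepsilon\,\Delta(\tau)-1)_+\big\},\qquad \Delta(\tau)=\max_{0\le t_1\le t_2\le\tau}\Big(-\int_{t_1}^{t_2}w\Big).\tag{6}
$$

So excitability is switched off once $z$ has fallen by $2\sqrt\varepsilon$.

A *profile* is a bounded solution of (5) that tends to rest at $-\infty$ and is of one of two kinds:

- $\chi\equiv0$, and $w$ reaches $\theta$;
- $\chi$ is given by (6), and $\max_{\tau\le0}w=\theta$.

We allow $\varepsilon=0$, with $z\equiv0$, and $\ell=0$, with $p=q=r=w$. Let $T(a)$ be the first time at which $w=a$. The half-line $\tau\le T(\theta)$ is the *leading edge*.

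Define

$$
V=\delta w^2+\kappa\ell^2p^2,\qquad E=\frac{w^2}{2}+\frac{z^2}{2\varepsilon}-\frac{V'}{2},\qquad H=\frac{\delta w'^2}{2}+G(w)+\frac\kappa2(q-w)(w-r).
$$

The function $H$ is the usual spatial energy of the scalar equation; compare [14]. Differentiation gives

$$
E'=wF^\chi(w)-\delta w'^2-\kappa\ell^2p'^2-\kappa(p-w)^2,\qquad H'=w'^2+zw'\quad(\text{for }\chi=0).\tag{7}
$$

On the leading edge $E$ decreases from $E(-\infty)=0$, so

$$
V'\ge w^2+z^2/\varepsilon .\tag{8}
$$

The function $P=J_\ell*z$ satisfies

$$
P'=\varepsilon p,\qquad \varepsilon\ell^2p'=P-z,\qquad \varepsilon\ell|p|\le\sup|z| .\tag{9}
$$

**Lemma 1.** There is $M=M(\beta,K)$ such that every profile with $\varepsilon(1+\sqrt\delta)\le1$ satisfies $|w|,|z|,|w'|,|w''|\le M$.

*Proof.* Let $W=\sup|w|$ and $Z=\sup|z|$. The maximum principle gives $W\le C(1+Z^{1/3})$. Suppose $Z$ is large, and let $t_0$ be the first time with $|z|=Z/2$. We treat $z(t_0)=Z/2$, so that $w(t_0)\ge0$; the other sign is symmetric.

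Put $L=1+\sqrt\delta$. On $|\tau-t_0|\le L$ the function $z$ changes by at most $W$. Hence $w'-\delta w''\le-Z/5$ there wherever $w\ge-1$. The parabola $\varphi=-1+(W+2)(\tau-t_0)^2/L^2$ lies above $w$ at both ends and below $w$ at $t_0$. It satisfies $\varphi'-\delta\varphi''\ge-4(W+2)$. At the maximum of $w-\varphi$ we obtain $Z/5\le4(W+2)$, which bounds $Z$ and $W$.

Write (5) as $w'-\delta w''=N$. Then $w'(\tau)=\delta^{-1}\int_0^\infty e^{-t/\delta}N(\tau+t)\,dt$. So $|w'|\le\sup|N|$, and then $|w''|\le\operatorname{Lip}N$. ∎

### 3.2 Limit equations

By a *sequence* we mean profiles with $\varepsilon_n\to0$, $\kappa_n\to\kappa$, $\delta_n\to\delta<\infty$ and $\ell_n\to\ell\in[0,\infty]$. We drop the index and pass to subsequences without comment. Errors $o(1)$ are uniform in $\tau$.

The *limit at $t_n$* is the $C^1_{\rm loc}$ limit of $w_n(t_n+\cdot)$. In this limit $z$ and $\chi$ become constants. If $\ell=\infty$, so does $p$, since $|p'|\le M/\ell_n$. Put $y=\kappa p-z$ and denote the constant limits by bars. The limit solves

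$$
w'=\delta w''+\kappa(J_\ell*w-w)+g(w),\qquad g=F^\chi-\bar z\qquad(\ell<\infty),\tag{10}
$$

or

$$
w'=\delta w''+g(w),\qquad g=F^\chi-\kappa w+\bar y\qquad(\ell=\infty).\tag{11}
$$

By (6), $\chi=0$ for $\tau\le T(\theta)+1/(M\sqrt\varepsilon)$. So limits at times in the leading edge have $\chi=0$. Let $\Phi$ be a primitive of $g$.

**Lemma 2.** Every bounded solution of (10) or (11) has the following properties.

(i) $g(\inf w)\le0\le g(\sup w)$.

(ii) The limits $w(\pm\infty)$ exist and are zeros of $g$, and $\Phi(w(+\infty))-\Phi(w(-\infty))=\int w'^2$.

*Proof.* Part (i) is the maximum principle. For (ii), form $H$ with $\Phi$ in place of $G$, omitting the nonlocal term for (11). It is bounded and satisfies $H'=w'^2$. Hence $w'\to0$ at both ends, and all limit values of $w$ are zeros of $g$. There are only finitely many zeros. ∎

### 3.3 Sign of the input

The wake of a wave could in principle act through the kernel and inhibit the medium ahead. The next lemma excludes this.

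**Lemma 3.** Along any sequence, $z\ge-o(1)$ on the leading edge. Moreover, $z=o(1)$ there if $\ell<\infty$, and $y\ge-o(1)$ there if $\ell=\infty$.

*Proof.* If $\varepsilon_n=0$, then $z\equiv0$ and the minimum principle gives $w\ge0$. So let $\varepsilon_n>0$. For $\ell<\infty$, (8) gives $z^2\le\varepsilon V'=o(1)$.

Let $\ell=\infty$ and put $I=\kappa p$. Since $V$ is nondecreasing,

$$
I(\tau_1)^2\le I(\tau_2)^2+o(1)\qquad\text{for }\tau_1\le\tau_2\le T(\theta).\tag{12}
$$

We also use the following fact.

$(*)$ *The function $z$ cannot gain a fixed amount across a part of the leading edge on which $y$ stays below a fixed negative number.*

Otherwise, take the first time at which half the amount has been gained. There $w\ge0$, and the distance to $T(\theta)$ tends to infinity. The limit at this time has $0\le\sup w\le\theta$ and $\bar y<0$, contrary to Lemma 2(i).

Suppose that $I$ first reaches a fixed value $-b<0$ at $\tau_0\le T(\theta)$. By (12), $I\le o(1)$ before $\tau_0$. By $(*)$, therefore, $z(\tau_0)\le o(1)$. Since $p'(\tau_0)\le0$, (9) gives $P(\tau_0)\le o(1)$.

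As long as $p'\le0$, the function $P$ decreases at a rate of at least $\varepsilon b/K$. Since $P$ is bounded, the maximal interval after $\tau_0$ on which $p'\le0$ ends at a finite time $\tau_1$. There $p'=0$ and $p''\ge0$, so

$$
w\le p\le-b/K,\qquad z=P\le o(1).
$$

In the limit at $\tau_1$, the number $i=\inf w$ satisfies $i\le\bar p<0$. Thus $g(i)=F(i)+\kappa(\bar p-i)-\bar z>0$, contrary to Lemma 2(i). This proves $I\ge-o(1)$ on the leading edge.

If $z$ first reached $-b$ on the leading edge, we would have $w\le0$ and $\bar y\ge b$ there. This again contradicts Lemma 2(i).

Finally, suppose $y(\tau_2)=-b$, and let $\tau_1<\tau_2$ be the last time with $y=-b/2$. By (12) and $I\ge-o(1)$, we have $I(\tau_2)\ge I(\tau_1)-o(1)$. So $z$ gains at least $b/2-o(1)$ on $[\tau_1,\tau_2]$, contrary to $(*)$. ∎

## 4 Propagation boundaries in control parameter space

### 4.1 Scalar fronts

**Lemma 4.** There is $\gamma=\gamma(\beta,K,\eta)>0$ with the following property. Let $w$ be a bounded solution of (10) with $g=F$, with $w(0)=\theta$ and $w\le\theta$ on $\tau\le0$. Then $w$ increases from $0$ to $w_+$, and

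$$
\max(\sqrt\delta,\ell)>\gamma,\qquad \sqrt\delta<1/\gamma .
$$

If $\kappa\ge\kappa_P+\eta$, then also $\ell<1/\gamma$.

*Proof.* Lemma 2 gives the limits $0$ and $w_+$, the bounds $0\le w\le w_+$, and $\int w'^2=A$. As in Lemma 1, $|w''|\le C$. Hence

$$
0\le w'(0)\le F(\theta)+C(\delta+\kappa\ell^2),
$$

which proves the first inequality.

Monotonicity follows by sliding. At a negative minimum $\tau_0$ of $w(\cdot+h)-w$, the equation gives $F(w(\tau_0+h))\le F(w(\tau_0))$. Since $F$ is strictly decreasing near $0$ and near $w_+$, there is $B$, independent of $h$, with $\tau_0\ge-B$ and $\tau_0+h\le B$. So $w(\cdot+h)\ge w$ for $h>2B$. If this inequality failed for some $h>0$, it would hold with a touching point at a critical shift $h_*>0$. Positivity of the kernel, or ODE uniqueness if $\kappa\ell=0$, would then make $w$ periodic. This is impossible.

For a monotone front, $H\le A$ gives $\delta w'^2/2\le A-G(w_m)$. Therefore $A\le w_+\sup w'\le C/\sqrt\delta$, which bounds $\delta$.

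For large $\ell$, average the equation over $[\tau-\sqrt\ell,\tau]$. This gives

$$
\kappa p(\tau)\le-\min_{[0,w(\tau)]}F_\kappa+C\ell^{-1/2}.
$$

Multiplying the equation by $w'$ and using (4), we find

$$
A=\int\big(F_\kappa(w)+\kappa p\big)w'\,d\tau\le\tfrac94(1-\kappa)_+^2+C\ell^{-1/2}.
$$

This bounds $\ell$ when $\kappa\ge\kappa_P+\eta$. ∎

**Lemma 5.** Decrease $\gamma$ if necessary. Let $\kappa\le\kappa_M-\eta$, $\bar y\ge0$, $\chi=0$ and $\delta=\gamma^{-2}$. Then every nonconstant bounded solution of (11) runs from the middle zero of $g$ to the smallest zero.

*Proof.* Let $e_-\le e_0\le e_+$ be the zeros. By Lemma 2(ii), it suffices to exclude a solution that ends at $e_+$. By (3),

$$
g(\beta+u)=\rho^2u-u^3/3+Y,\qquad Y\ge\beta\eta .
$$

Reflecting $e_-$ about $\beta$ gives $\Phi(e_+)-\Phi(e_-)\ge2\rho\beta\eta$, where $\rho\ge\beta/\sqrt3$.

The final monotone rise of such a solution starts at a local minimum or at $\tau=-\infty$. Its starting value lies in $[e_-,e_0]$, where $\Phi\le\Phi(e_-)$. Since $\delta w'^2/2=H-\Phi$ is bounded, the integral of $w'^2$ over this rise is at most $C\gamma$. Thus $2\rho\beta\eta\le C\gamma$, which is false for small $\gamma$. ∎

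### 4.2 The running maximum

The next lemma is the central step. Below $\kappa_P$, an input strong enough to push the medium over its fold would require more excitation behind the front than a bounded wave can supply.

**Lemma 6.** There is $\eta_0>0$, depending only on $\beta$, such that no sequence satisfies either of the following.

(A) $\varepsilon_n>0$, $\ell_n>0$, $\delta=0$ and $\kappa<\kappa_P$.

(B) $\delta_n=\gamma^{-2}$, $\ell=\infty$ and $\kappa\le\min(\kappa_M-\eta,\kappa_P+\eta_0)$.

*Proof.* First restrict $\eta_0$ so that $\kappa<1$ and $\theta-w_f$ has a fixed positive lower bound. We may use the constant $M$ for $K=1$.

Let $m(\tau)=\sup_{t\le\tau}w(t)$, so that $r\le m$. Call $\tau$ a *record time* if $w(\tau)=m(\tau)$. Define

$$
Q=G(m)+\frac\kappa2(q-m)(m-r).
$$

The equations for $q$ and $r$ give, almost everywhere,

$$
Q'=m'\big(F_\kappa(m)+\kappa p\big)+\kappa(m-w)\,p' .\tag{13}
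$$

*Step 1: up to the fold.* At record times with $m\le w_f$ we claim that $F_\kappa(m)+y\ge-o(1)$. In case (A) the left side equals $w'-\delta_nw''$, and $w'\ge0$. In case (B) the limit at such a time has $\bar y\ge0$ by Lemma 3 and starts at the smallest zero of $g$. By Lemma 5 it is constant, so even $F_\kappa(m)+y=o(1)$.

Since $z\ge-o(1)$, it follows that

$$
F_\kappa(m)+\kappa p\ge-o(1).\tag{14}
$$

Fix a small $\nu>0$. At record times with $\nu\le m\le w_f$, (14) and $F(m)<0$ give $p>m$, and hence $q>m$.

Let $t_*\le\infty$ be the first time after $T(\nu)$ with $q=m$. Off the record set, $q-m$ increases while it is nonnegative. So a finite $t_*$ is a record time, with $m(t_*)>w_f$ and $Q(t_*)=G(m(t_*))$.

On $[T(\nu),t_*)$ we have $p'>0$. Applying (14) at $T(w_f)$ and integrating (13), we obtain

$$
Q\ge G(\nu)+D(m)-o(1)\qquad\text{once }m\ge w_f .\tag{15}
$$

Put $G_0=|G(\beta-1)|/2$. For $w_f\le m\le\theta$ we have $D\ge0$ and $G(m)\le-2G_0$. Thus $Q-G(m)\ge G_0$ for small $\nu$, and $t_*>T(\theta)$.

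*Step 2: an additional gain in case (B).* By Step 1, $y(T(w_f))=-F_\kappa(w_f)+o(1)$.

By Lemma 5, the limit at $T(\theta)$ either sits at the middle zero of $g$ or ends at the smallest zero $e_-$. In both cases $\Phi(\theta)\le\Phi(e_-)$, that is,

$$
\int_{e_-}^\theta(F_\kappa+\bar y)\le0 .
$$

The existence of $e_-\le w_f$ requires $\bar y\le-F_\kappa(w_f)$. At equality the integral equals $D(\theta)>0$. Hence $\bar y\le-F_\kappa(w_f)-d_0$, with $d_0>0$ depending only on $\beta$.

Since $p$ increases, $z$ gains at least $d_0-o(1)$ between $T(w_f)$ and $T(\theta)$. In particular $\varepsilon_n>0$, and the passage takes a time of at least $d_0/(2\varepsilon\theta)$.

During this passage $(q-m)(m-r)\ge2G_0$, so $\ell p'\ge\sqrt{2G_0}$. Also $p\ge\beta-1$, so (9) gives $\varepsilon\ell\le M/(\beta-1)$. Therefore, if $\kappa\ge\kappa_P$, the input $\kappa p$ gains at least a constant $\lambda>0$ that depends only on $\beta$.

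Put $\lambda=0$ if $\kappa<\kappa_P$. By (4), we can now fix $\eta_0$ so that in all cases

$$
D(w_j)+\lambda(w_j-\theta)>A .\tag{16}
$$

*Step 3: across the jump.* For $\theta\le m\le w_j$, (15) improves to

$$
Q\ge G(\nu)+D(m)+\lambda(m-\theta)-o(1).
$$

The right side minus $G(m)$ is concave in $m$, because $D''-G''=-\kappa$. It is positive at $\theta$, and by (16) also at $w_j$ if $\nu$ is small. So $t_*$ cannot occur while $m\le w_j$.

Suppose $t_*=\infty$. Then $q$ increases to a limit that is at least $\theta$, and $w=q-\ell q'$ has the same limit. This makes $z$ unbounded. Hence $T(w_j)<t_*<\infty$, and

$$
Q(T(w_j))\ge A+b\tag{17}
$$

for a fixed $b>0$.

*Step 4: beyond the jump.* We first show that $z\ge-o(1)$ up to $t_*$. Otherwise $z$ first reaches a fixed negative value at some time after $T(\theta)$, and there $w\le0$. The limit at this time has $\bar z<0$, and $p\ge0$ on $\tau\le0$. In case (B) this contradicts Lemma 2(i). In case (A) the limit satisfies $w'\ge-\bar z>0$ wherever $w\le0$ and $\tau\le0$, so it is unbounded.

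Now follow $w$ from $t_*$ to the first time $t^*\ge t_*$ with $w'=0$. This time is finite because $z$ is bounded. On $[t_*,t^*]$ we have $w=m$, the function $z$ increases, and $q\le w$. Thus

$$
Q(t^*)\le G(m(t^*))\le A .
$$

On the other hand, (5) and $F\ge F^\chi$ give $F_\kappa(m)+\kappa p\ge w'-\delta w''+z$ at record times. So (13) yields $Q'\ge m'(z-\delta w'')$ on $[T(w_j),t^*]$.

Each gap in the record set begins at a point with $w'=0$, so $w'w''$ has a nonnegative integral over it. Since $w'(t^*)=0$, the integral of $w'w''$ over the whole interval is nonpositive. Hence $\int m'w''\le0$. It follows that $Q(t^*)\ge Q(T(w_j))-o(1)$, which contradicts (17). ∎

### 4.3 Proof of Theorem 1

Every wave reaches $\theta$, and is therefore a profile. Otherwise $E'\le-\mu w^2$ everywhere, so $w\in L^2$, and (5) shows that the wave tends to rest at $+\infty$. Then $E(\pm\infty)=0$, which forces $w\equiv0$.

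Every wave also has $\varepsilon\delta<1$. Indeed, $wF(w)\le(1-\beta^2/4)w^2$ and (7) give

$$
\big[\delta(H-zw)+E\big]'\le-(\varepsilon\delta-1+\beta^2/4)\,w^2 ,
$$

and for $\varepsilon\delta\ge1$ the same argument forces $w\equiv0$. So Lemma 1 applies to all waves when $\varepsilon$ is small.

If (a) failed, there would be a sequence as in Lemma 6(A).

If (b) failed, there would be waves with $\varepsilon\to0$, $\varepsilon\ell\to\infty$ and $\kappa\ge\kappa_M+\eta$. By (9), $p\to0$ uniformly. Since $\delta$ may be unbounded, use the variable $\tau/\sqrt{1+\delta}$. In this variable $z'$ still tends to zero, and limits solve

$$
\alpha w'=(1-\alpha^2)w''+g(w),\qquad g=F_\kappa-\bar z,\qquad 0\le\alpha\le1 .
$$

The minimum principle, applied at the first time when $z$ takes a fixed negative value, gives $z\ge-o(1)$.

Take the limit at $T(\theta)$. The function $g$ has exactly one zero $e$ in $(-\infty,\theta]$, and $e\le0$. By (3) and $\kappa>\kappa_M$, this zero is the strict global maximizer of $\Phi$. The limit tends to $e$ at $-\infty$. This follows from Lemma 2(ii) if $\alpha>0$, and from the convexity of $|w-e|$ on $\tau\le0$ if $\alpha=0$. Hence

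$$
\tfrac12(1-\alpha^2)w'^2\ge\Phi(e)-\Phi(w).
$$

For $\alpha=1$ this fails at $\tau=0$. For $\alpha<1$ it keeps $w'$ bounded below by a positive constant after $\tau=0$, so $w$ is unbounded. ∎

## 5 Construction of waves and pulses

We may assume $\eta\le\eta_0$. The following two cases cover all strengths in Theorem 2:

- Case I: $\kappa\ge\kappa_P+\eta$. Put $c_-=\gamma\max(1,\sigma)$.
- Case II: $\kappa\le\min(\kappa_M-\eta,\kappa_P+\eta)$. Put $c_-=\gamma$.

In both cases put $c_+=\max(1,\sigma)/\gamma$.

**Lemma 7.** For all sufficiently small $\varepsilon\ge0$ and all $\sigma\ge0$, no profile has speed $c_-$ or $c_+$.

*Proof.* Otherwise there is a sequence of such profiles. If $\ell<\infty$, Lemma 3 shows that the limit at $T(\theta)$ is a front as in Lemma 4. At $c_+$ we have $\max(\sqrt\delta,\ell)=\gamma$. At $c_-$ we have $\max(\sqrt\delta,\ell)=1/\gamma$ in case I and $\sqrt\delta=1/\gamma$ in case II. Each of these contradicts Lemma 4. The value $\ell=\infty$ can occur only at $c_-$ in case II, and Lemma 6(B) excludes it. ∎

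### 5.1 The problem on a finite interval

Fix a small $\varepsilon>0$, and fix $\kappa$ and $\sigma$. For $s\in[0,1]$ consider the cutoff problem on $[-R,R]$ with parameters $s\varepsilon$ and $s\sigma$. Impose

$$
z(-R)=w(-R)=0,\qquad w(R)=w_+,\qquad \max_{[-R,0]}w=\theta .
$$

To compute $p$, extend $w$ by its boundary values.

Inverting $\partial_\tau-\delta\partial_\tau^2$ with these boundary values turns (5) into a fixed point equation $w=S_s(c,w)$ in $C[-R,R]$. The map $S$ is compact and jointly continuous. We seek zeros of

$$
(c,w)\mapsto\Big(\max_{[-R,0]}w-\theta,\ w-S_s(c,w)\Big)\tag{18}
$$

with $c$ between the speeds $c_\pm$ for the range $s\sigma$.

The bound on $w$ and $z$ in Lemma 1 holds for these solutions too. Indeed, the time $t_0$ in its proof is at distance more than $L$ from both ends, because $|z|$ changes by $Z/2$ on either side of it. We therefore work in the ball $\|w\|_\infty<M+1$.

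*Zeros converge to profiles as $R\to\infty$.* To the left of $-R$ the function $p$ is a multiple of $e^{\tau/\ell}$, so $E(-R)\le0$. By (7), inequality (8) holds on $[-R,0]$ with the additional term $2\mu\int_{-R}^\tau w^2$ on the right. Integration gives

$$
\int_{-R}^0|\tau|\,w^2\,d\tau\le\frac{V(0)}{2\mu},
$$

which is bounded independently of $R$ and $s$. The derivatives of $w$ are bounded as well. So $w$ is uniformly small for large negative $\tau$, and the maximum $\theta$ is attained in a bounded interval. A subsequence converges locally to a solution on $\mathbb R$ with $w(-\infty)=0$, and (8) gives $z(-\infty)=0$. This limit is a profile.

By Lemma 7, for large $R$ the map (18) has no zero with $c=c_\pm$. Its Leray–Schauder degree is therefore independent of $s$.

*The degree at $s=0$.* Here the equation is the Nagumo equation $w'=\delta w''+F(w)$. Its front has a unique speed $c_0$ [15], and $c_-<c_0<c_+$ by Lemma 4. For each $c$ the fixed point index of $S_0(c,\cdot)$ is $1$. To see this, scale $F$ down to zero; all solutions remain in $[0,w_+]$.

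We use the standard phase portrait [15].

- At $c_-$, every solution lies above the stable manifold of $w_+$, which reaches $w=0$ with positive slope. It thus passes from $0$ to $\theta$ in bounded time, so $w(0)>\theta$ for large $R$.
- At $c_+$, every solution lies above the unstable manifold of $0$, which reaches $w_+$ with positive slope. It thus increases and passes from $\theta$ to $w_+$ in bounded time, so $\max_{[-R,0]}w<\theta$ for large $R$.

The first component of (18) can hence be deformed into a linear function of $c$, and the degree is $\pm1$.

So (18) has a zero at $s=1$ for all large $R$. Letting $R\to\infty$ gives a profile of the cutoff problem with $c_-\le c\le c_+$.

The whole argument applies equally with $\chi\equiv0$. It then produces a wave of (1), which proves Theorem 2(b).

### 5.2 Return to rest

For parts (a) and (c) we use the cutoff profiles and show that the cutoff never acts. It suffices to prove this along any sequence with $\varepsilon\to0$, and with $\varepsilon\sigma\to\infty$ in part (c).

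In part (a), $\ell\le1/\gamma$. In part (c), Lemma 6(A) bounds $c$, so $\varepsilon\ell\to\infty$ and $p=o(1)$ by (9). Thus, for $\chi=0$, every limit has $g=f-\bar z$, where $f=F$ in (a) and $f=F_\kappa$ in (c). In both cases

$$
f(\beta+u)=\rho^2u-u^3/3+f(\beta),\qquad f(\beta)>0,
$$

where we now put $\rho=1$ in part (a). Lemma 2(i), applied at the first time when $z$ takes a fixed negative value, gives $z\ge-o(1)$ on all of $\mathbb R$.

*The front.* By Lemma 3, the limit at $T(\theta)$ has $\bar z=0$. It runs from $0$ to the largest zero of $f$, which exceeds $\beta+\rho$. In part (c) it is the Nagumo front of $F_\kappa$. For a cubic $-\frac13w(w-w_1)(w-w_2)$ the front speed is $(w_2-2w_1)/\sqrt6$, which gives $c\to c_\kappa$.

*The back.* Choose $T_0$ such that this limit stays above $\beta+\rho$ after $T_0$. Let $t_1<\tau_1$ be the first times after $T(\theta)+T_0$ at which $w=\beta+\rho$ and $w=\beta$, respectively. They are finite because $z$ is bounded, and $t_1-T(\theta)\to\infty$. Between $T(\theta)+T_0$ and $\tau_1$ the function $z$ increases, so $\chi=0$ up to any bounded time after $\tau_1$.

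We claim that the limit at $\tau_1$ starts at a zero of $g$ that is at least $\beta+\rho$. This is clear if $\tau_1-t_1$ is bounded. Otherwise the limit at $t_1$ starts at the largest zero and never falls below $\beta$. By Lemma 2(ii) it is constant, so $z(t_1)\to f(\beta+\rho)$. Then $\bar z\ge f(\beta+\rho)$ at $\tau_1$, and $\beta+\rho$ is the only possible zero in $[\beta,\infty)$. This proves the claim.

The limit at $\tau_1$ is therefore nonconstant. It ends at the smallest zero, where $\Phi$ must be larger than at the start. By the symmetry of the cubic, this requires

$$
z_b:=\lim z(\tau_1)>f(\beta).
$$

In particular, the smallest zero is negative. Choose $T_1$ such that the limit is negative after $T_1$.

*The tail.* Suppose that $w$ returns to $\theta$ at a first time $\tau_2>\tau_1+T_1$. Then $\tau_2-\tau_1\to\infty$. The limit at $\tau_2$ has $\bar z\ge0$, starts at the smallest zero $e\le0$, and is nonconstant. There are two possibilities.

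- If $\bar z\ge f(\beta)$, then $e$ maximizes $\Phi$. The cutoff only lowers $\Phi$ above $\theta$, so Lemma 2(ii) is violated.
- If $\bar z<f(\beta)$, then $z$ has fallen by a fixed amount since $\tau_1$, so $\chi=1$. Now $g<0$ on $(0,\infty)$, and Lemma 2(i) is violated.

Thus $\chi=0$ until $\tau_1+T_1$, and $w<\theta$ afterwards. So $F^\chi(w)=F(w)$ everywhere, and the profile solves (1). In the tail $E'\le-\mu w^2$. As in section 4.3, it follows that $(w,z)\to0$ at $+\infty$. This proves Theorem 2(a) and (c). ∎

## 6 Suppression of a given pulse

*Proof of Proposition 3.* Return to (1), and put $p=J_\sigma*w$ and $\mathcal E=\|w\|_2^2+\|z\|_2^2/\varepsilon$. Since $w=p-\sigma^2p_{xx}$, we have $\int w(w-p)\ge\int(w-p)^2$. Therefore

$$
\frac12\frac{d\mathcal E}{dt}\le\int\big[wF(w)-\kappa(w-p)^2\big]dx,\qquad |p|\le\|J_\sigma\|_2\|w\|_2\le\sqrt{\frac{\mathcal E}{4\sigma}} .
$$

By hypothesis we can choose $\sqrt{\mathcal E_0/(4\sigma)}<b<\theta_1<w_m$ with $\kappa(1-b/\theta_1)^2>\kappa_E$.

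While $|p|\le b$, the integrand is at most $-\mu_1w^2$ for some $\mu_1>0$. For $w\ge\theta_1$ this follows from $wF(w)\le\kappa_Ew^2$. For $w\le\theta_1$ it follows from $F(w)/w\le F(\theta_1)/\theta_1<0$.

So $\mathcal E$ decreases, the bound on $p$ persists, and $\int_0^\infty\|w\|_2^2\,dt<\infty$. The derivative of $\|w\|_2^2$ is bounded above, and hence $\|w\|_2\to0$. ∎

## 7 Discussion

At long range there are two ways for a wave to advance. One is local diffusion, which the control weakens and finally stops at $\kappa_M$. The other is the nonlocal coupling itself, which carries a front only above $\kappa_P$, and then at a speed proportional to $\sigma$. Propagation fails when neither is available. Theorem 1 makes this precise for all waves, including multiple pulses and invading trains.

For $\beta=1.6$, formula (2) gives $\kappa_M\approx0.147$ and $\kappa_P\approx0.400$. Increasing the strength of long-range control then first slows the pulse, next removes all waves, and finally restores a much faster pulse.

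For the value $\beta=1.2$ used in [1], we have $\kappa_M=0.52$ and $\kappa_P\approx0.030$, so there is no window. For slow recovery, a pulse exists at every range once $\kappa\ge0.031$. Yet for $\kappa>0.64$ and large $\sigma$, Proposition 3 shows that the pulse of the uncontrolled medium dies. In this regime, suppression of a pulse and existence of a pulse occur at the same control parameters.

The results have limits. The constant $\varepsilon_0$ is not explicit, so only Proposition 3 is known to apply at the value $\varepsilon=0.08$ of [1]. Stability of the waves is not proved. Where Theorem 2(b) is the only applicable part, the wave invades the rest state but has not been shown to be a solitary pulse. The threshold values themselves, and shorter ranges inside the window, are not covered. Finally, the proofs use activator self-coupling and the exponential kernel, although the two thresholds do not depend on the shape of the kernel.
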